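\documentclass[aip,jcp,reprint]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\tz}[1]{\mathsf{#1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\av}{\int_{\n}}
\newcommand{\et}{\bm{\eta}}
\newcommand{\e}{\bm{\varepsilon}}
\newcommand{\s}{\bm{\sigma}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\C}{\tz{C}}
\newcommand{\M}{\tz{M}}
\newcommand{\W}{\tz{W}}
\newcommand{\Q}{\tz{Q}}
\newcommand{\X}{\tz{X}}
\newcommand{\I}{\tz{I}}
\begin{document}

\title{Self-consistent elasticity of degenerate aperiodic solids:
arbitrary anisotropy and an exact many-body realization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relaxation of built-in stress softens a glassy liquid. Bevzenko and
Lubchenko estimated this softening for isotropic elasticity using an
Onsager cavity approximation. We extend their self-consistent equation to
all 21 elastic constants and prove that it has a stable solution if and only
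if the dimensionless stress energy $\theta$ is below 3, whatever the
anisotropy. The solution is unique. Up to scale, the isotropic tensor with
Poisson ratio $1/5$ is the only positive-definite fixed point of the
renormalization, and it attracts every stable bare tensor. All the
exponents at this point are found exactly. We then prove that the cavity
result is exact, throughout $0<\theta<3$, for interacting six-component
spins of fixed length coupled by elastic modes of random shape. For
plane-wave modes it is exact through third order in $\theta$. In the
solvable model, $\theta=3$ is the equipartition limit of the stored energy
and is reached only when the amplitude of the built-in stress diverges.
\end{abstract}
\maketitle

\section{Introduction}

A liquid that flows by activated reconfiguration behaves as a solid at
finite frequencies, although it samples a vast number of aperiodic free
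energy minima.\cite{Lreview} Bevzenko and Lubchenko (BL) modeled this
degeneracy by placing on each rigid molecular unit, or bead, a source of
built-in stress of fixed magnitude.\cite{BL09} The sources are
six-component spins that interact through the elastic field. They partially
align under load and thus lower the elastic moduli.

To compute the lowering, BL adapted Onsager's treatment of polar
liquids:\cite{Onsager} one source is kept explicitly and the others are
replaced by an effective medium.\cite{BL14} Their main result is a pair of
equations for the bulk and shear moduli. It predicts a loss of rigidity when
the dimensionless energy $\theta$ of a source reaches 3, and an attractive
fixed point at the Poisson ratio $\nu=1/5$. Two questions remain. The first,
posed by BL, is what happens if the bare elasticity is anisotropic. The
second is whether the approximation can be trusted at strong coupling, where
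the moduli fall far below their bare values. Later theories of quadrupolar
screening\cite{Lemaitre,Tarjus} also renormalize the moduli, but they
concern mechanically induced plastic events and do not settle either
question.

We answer the first question for every positive-definite bare tensor. The
equation we obtain turns out to be the self-consistent scheme of Hill,
Budiansky, and Willis\cite{Hill,Budiansky,Willis} for spherical pores, with
$\theta/6$ in place of the porosity. For an isotropic matrix, the threshold
porosity $1/2$ and the flow toward $\nu=1/5$ are known in that
setting,\cite{Budiansky,Garboczi} and such schemes are realized by
hierarchical composites.\cite{Milton} To our knowledge, the global results
and the anisotropy exponents derived below are new.

We answer the second question in a mean-field model that keeps the
tensorial couplings and the fixed spin length but randomizes the shapes of
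the elastic modes. This device comes from the random orthogonal
model\cite{MPR} and from the realization of the coherent potential
approximation by randomly rotated matrices.\cite{NeuSpeicher} Onsager's
correction has also long been associated with the spherical
model.\cite{Brout} Exactness for spins of fixed length does not follow from
these precedents: with Ising spins, the random orthogonal model undergoes a
glass transition.\cite{MPR} For Ising spins with such couplings, explicit
free energies have been proved at high temperature,\cite{BS,FW} and a
variational formula has recently been given at all
temperatures.\cite{OAI} We use the second moment method, as in
Ref.~\onlinecite{BS}. The new ingredients are two inequalities, one for the
energy and one for the entropy, which make the method work all the way to
the rigidity threshold.

Section~\ref{sec:cavity} sets up the cavity construction for arbitrary
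symmetry, and Section~\ref{sec:solution} analyzes the resulting equation.
Section~\ref{sec:many} treats the interacting system.
Section~\ref{sec:conclusion} summarizes the findings and their limits.
Three technical steps are carried out in the Appendices.

\section{The cavity construction for a solid of arbitrary symmetry}
\label{sec:cavity}

Strains and stresses are written as 6-vectors in an orthonormal basis, and
elastic tensors as symmetric $6\times6$ matrices. The notation
$\tz{A}\le\tz{B}$ ($\tz{A}<\tz{B}$) means that $\tz{B}-\tz{A}$ is positive
semidefinite (definite). The bare and effective moduli are $\C_0$ and $\C$,
and the compliances are $\M_0=\C_0^{-1}$ and $\M=\C^{-1}$. All four are
positive definite. The symbol $\av$ denotes the average over unit vectors
$\n$.

In a wave with direction $\n$, the compatible strains have the form
$\operatorname{sym}(\mathbf{u}\otimes\n)$. Their orthogonal complement
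consists of the stresses with $\sigma_{ij}n_j=0$. Let the columns of the
$6\times3$ matrix $\tz{F}_\n$ span this complement, and define
\begin{equation}\label{eq:W}
\W_\n(\M)=\tz{F}_\n(\tz{F}_\n^\top\M\tz{F}_\n)^{-1}\tz{F}_\n^\top,
\quad \W=\av\W_\n .
\end{equation}
The minimum of $\frac12(\e+\et)\C(\e+\et)$ over compatible $\e$ equals
$\frac12\et\W_\n\et$. The average is Hill's tensor $\W=\C(\I-\tz{S})$, where
$\tz{S}$ is the Eshelby tensor of a sphere.\cite{Willis,Mura} It is positive
definite because the columns of $\tz{F}_\n$ span all stresses as $\n$
varies. Equation~\eqref{eq:W} also implies $\W\le\C$ and
\begin{gather}
\W(t\M)=\W(\M)/t,\qquad \tr[\W(\M)\M]=3,\label{eq:prop1}\\
\M\le\M'\ \Rightarrow\ \W(\M)\ge\W(\M').\label{eq:prop2}
\end{gather}

Let $\tz{J}$ and $\tz{K}$ project onto hydrostatic and deviatoric tensors.
The isotropic solid with unit shear modulus and $\nu=1/5$ has
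$\C_*=\M_*^{-1}=4\tz{J}+2\tz{K}$. For this solid
$\tz{S}=\I/2$,\cite{BL14} so that
\begin{equation}\label{eq:star}
\W(\M_*)=\C_*/2 .
\end{equation}

Now embed a sphere of volume $v$, with moduli $\C_0$ and uniform built-in
strain $\et$, in the effective medium. Apply a remote stress $\s_\infty$.
The strain $\e$ and the total stress $\s=\C_0(\e+\et)$ inside the sphere are
uniform and obey\cite{Hill,Mura}
\begin{equation}
\e-\M\s_\infty=-(\W^{-1}-\M)(\s-\s_\infty).
\end{equation}
Hence $\s=\tz{G}(\et+\W^{-1}\s_\infty)$, where
\begin{equation}\label{eq:G}
\tz{G}=(\M_0+\W^{-1}-\M)^{-1}.
\end{equation}
Since $v\s$ is the derivative of the energy with respect to $\et$, the
source has the energy
$v[\frac12\et\tz{G}\et+\et\tz{G}\W^{-1}\s_\infty]$.

The ``Onsager'' constraint of BL fixes the first term:
\begin{equation}\label{eq:constraint}
\beta v\,\et\tz{G}\et=\theta,\qquad c\equiv\theta/6,
\qquad \lambda\equiv1-c,
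\end{equation}
where $\beta=1/k_BT$ and $\tz{G}^{1/2}\et$ is uniformly distributed on its
sphere. Without load,
$\beta v\langle\et\et^\top\rangle=c\,\tz{G}^{-1}$. Linear response then
gives $\langle\et\rangle=-c\W^{-1}\s_\infty$. The macroscopic stress and
strain are related by
$\s_\infty=\C_0(\M\s_\infty+\langle\et\rangle)$, and so
\begin{equation}\label{eq:main}
\M=\M_0+\frac{\theta}{6}\,\W(\M)^{-1}.
\end{equation}
No step required the tensors to commute. For isotropic solids,
Eq.~\eqref{eq:main} reduces to the BL equation
$\C=\C_0[\I-(\theta/6)(\I-\tz{S})^{-1}]$.

\section{Rigidity threshold and fixed point of the renormalization}
\label{sec:solution}

Let $a_-$ and $a_+$ be the smallest and largest eigenvalues of $\C_*\M_0$,
so that $a_-\M_*\le\M_0\le a_+\M_*$. The ratio $\rho(\M_0)=a_+/a_-$ measures
the departure from an isotropic solid with $\nu=1/5$. The following
statements hold for every $\C_0>0$ and $\theta>0$.

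(i) Equation~\eqref{eq:main} has a positive-definite solution if and only if
$\theta<3$. The solution is unique. The tensor $\C$ decreases with $\theta$
and increases with $\C_0$.

(ii) The solution obeys
\begin{equation}\label{eq:bounds}
\Big(1-\frac\theta3\Big)\frac{\C_*}{a_+}\le\C\le
\Big(1-\frac\theta3\Big)\frac{\C_*}{a_-}.
\end{equation}

(iii) One has $\rho(\M)<\rho(\M_0)$ unless $\C_0\propto\C_*$. Thus
$\C\propto\C_0$ only if $\C_0\propto\C_*$. Repeating the map $\C_0\mapsto\C$
at fixed $\theta$ drives $\rho$ to 1.

(iv) As $\theta\to3$, the solid becomes isotropic with $\nu=1/5$. Its shear
modulus is asymptotically
\begin{equation}\label{eq:edge}
\mu\simeq(3-\theta)\,\frac{6\kappa_R\mu_R}{4\mu_R+15\kappa_R},
\end{equation}
where the Reuss averages are defined by $\tr\tz{J}\M_0=1/3\kappa_R$ and
$\tr\tz{K}\M_0=5/2\mu_R$.

To prove these statements, multiply Eq.~\eqref{eq:main} by $\W$ and take the
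trace. This yields the sum rule
\begin{equation}\label{eq:sum}
\theta=3-\tr[\W(\M)\M_0],
\end{equation}
so $\theta<3$ is necessary.

Next we use a standard argument for monotone maps.\cite{Kras} Denote the
right-hand side of Eq.~\eqref{eq:main} by $T(\M)$. By
Eqs.~\eqref{eq:prop1} and \eqref{eq:prop2}, $T$ preserves order and
$T(t\M)=tT(\M)-(t-1)\M_0$. For positive-definite $\tz{A}$ and $\tz{B}$ it
follows that
\begin{equation}\label{eq:compare}
T(\tz{A})\ge\tz{A},\quad T(\tz{B})\le\tz{B}\quad\Rightarrow\quad
\tz{A}\le\tz{B}.
\end{equation}
Indeed, let $t$ be the least number with $\tz{A}\le t\tz{B}$. If $t>1$, then
$\tz{A}\le T(t\tz{B})\le t\tz{B}-(t-1)\M_0<t\tz{B}$, contradicting the
choice of $t$. Equation~\eqref{eq:compare} gives uniqueness. It also gives
the monotonicity in (i), because $T$ increases with $\theta$ and with
$\M_0$.

For $\theta<3$, put $\M_\pm=a_\pm\M_*/(1-2c)$. By Eq.~\eqref{eq:star},
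$T(\M_\pm)=\M_0+2c\M_\pm$. Hence $T(\M_-)\ge\M_-$ and $T(\M_+)\le\M_+$. The
iterates of $\M_-$ under $T$ therefore increase and stay below $\M_+$. Their
limit is a solution. This proves (i) and (ii).

Suppose $\M_0$ is not proportional to $\M_*$. Then $\M\ne\M_+$, since
otherwise Eq.~\eqref{eq:main} would give $\M_0=a_+\M_*$. We show in
Appendix~\ref{app:fp} that the inequality \eqref{eq:prop2} is then strict:
$\W(\M)>\W(\M_+)$. Consequently $\M=T(\M)<T(\M_+)\le\M_+$, and
$\rho(\M)<\rho(\M_0)$.

The map $\M_0\mapsto\M$ is homogeneous of degree one and preserves order, so
it is continuous. Its iterates, normalized to unit trace, remain in a
compact set of positive-definite matrices because $\rho$ does not grow. Any
limit point has the same $\rho$ as its own image, which forces $\rho=1$.
This proves (iii).

Finally, by (ii) the tensor $(1-2c)\M$ stays in a compact set as
$c\to1/2$. Each limit point $\tz{L}$ obeys $\W(\tz{L})^{-1}=2\tz{L}$. It
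thus solves Eq.~\eqref{eq:main} with $c=1/4$ and bare compliance $\tz{L}/2$.
By (iii), $\tz{L}=a\M_*$ for some $a$. The sum rule \eqref{eq:sum} fixes
$a=\tr(\C_*\M_0)/6$, which is Eq.~\eqref{eq:edge}.

The approach to the fixed point can be quantified. Small departures from
$\M_*$ split into eigenmodes, and renormalization multiplies the relative
amplitude of each by
\begin{equation}\label{eq:factor}
\frac{3-\theta}{3-\Lambda\theta}.
\end{equation}
Appendix~\ref{app:fp} gives the 21 values of $\Lambda$:
\begin{equation}\label{eq:exponents}
\begin{array}{lcc}
\text{perturbation}&\Lambda&\text{multiplicity}\\ \hline
\text{overall scale}&1&1\\
\text{Poisson ratio}&2/5&1\\
\ell=2\text{ anisotropy}&(19\pm\sqrt{67})/35&5+5\\
\ell=4\text{ anisotropy}&181/315&9
\end{array}
\end{equation}
The slowest change of shape has $\Lambda\approx0.777$ and is invisible in
the isotropic theory. Cubic anisotropy belongs to $\ell=4$, with
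$\Lambda\approx0.575$. Both relax more slowly than the Poisson ratio.

\section{An interacting system for which the cavity construction is exact}
\label{sec:many}

\subsection{The model and its elastic moduli}

Consider $N$ beads, labeled by $x$, each of volume $v$. Let
$\phi_1,\dots,\phi_{N-1}$ be real orthonormal functions of $x$, all
orthogonal to the constant function. Assign to them fixed directions $\n_a$
that cover the sphere uniformly as $N\to\infty$. At macroscopic strain
$\mathbf{E}$, the local strain and the energy are
\begin{align}
\e_x&=\mathbf{E}+\sum_a\phi_a(x)\operatorname{sym}
(\mathbf{u}_a\otimes\n_a),\\
\mathcal{E}&=\frac v2\sum_x(\e_x+\et_x)\C_0(\e_x+\et_x).
\end{align}
If the $\phi_a$ are sines and cosines, this is the interaction used by BL.
We instead draw the basis $\{\phi_a\}$ uniformly at random from all
orthonormal bases and keep it frozen. This is a mean-field idealization of
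the extended, non-propagating modes of an amorphous solid.\cite{Allen}

Each $\et_x$ obeys constraint \eqref{eq:constraint}, with $\tz{G}$ evaluated
at the solution $\M$ of Eq.~\eqref{eq:main}. Put $\X=\M-\M_0=c\W^{-1}$. Then
$\tz{G}^{-1}=\lambda\X/c$, and the constraint becomes
\begin{equation}\label{eq:b}
\et_x=\tz{b}\,s_x,\quad \tz{b}=(\lambda\X/\beta v)^{1/2},\quad|s_x|^2=6 .
\end{equation}
Each spin $s_x$ is integrated with the uniform probability measure $u$ on
this sphere.

The Gaussian integral over the amplitudes $\mathbf{u}_a$ contributes a
constant, which we drop, and leaves the spin Hamiltonian
\begin{align}
\beta\mathcal{H}&=\frac12\sum_ay_a\Gamma_{\n_a}y_a+NU(m,\mathbf{E}),
\label{eq:H}\\
\Gamma_\n&=\lambda\X^{1/2}\W_\n(\M_0)\X^{1/2},\\
U&=\tfrac12\beta v(\mathbf{E}+\tz{b}m)\C_0(\mathbf{E}+\tz{b}m).
\end{align}
Here $y_a=\sum_x\phi_a(x)s_x$ and $m=\sum_xs_x/N$. Let $Z$ be the partition
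function and $f_N=-\ln Z/(\beta vN)$ the free energy density.

The result of this Section is as follows. \emph{For every $\C_0>0$ and
$0<\theta<3$, and for all sufficiently small $\mathbf{E}$, the function
$f_N(\mathbf{E})$ converges with probability one to a nonrandom analytic
function}
\begin{equation}\label{eq:result}
f(\mathbf{E})=f(0)+\tfrac12\mathbf{E}\,\C\,\mathbf{E}+O(|\mathbf{E}|^4),
\end{equation}
\emph{where $\C^{-1}$ is the solution of Eq.~\eqref{eq:main}. At
$\mathbf{E}=0$, the stored energy per bead obeys
$\langle\mathcal{H}\rangle/N\to\theta k_BT/2$.}

The cavity equation enters the proof through one identity. The Woodbury
formula applied to Eq.~\eqref{eq:W} gives
$\lambda(\lambda+\Gamma_\n)^{-1}=\I-\X^{1/2}\W_\n(\M)\X^{1/2}$. Averaging
over $\n$ and using $\W=c\X^{-1}$, we find
\begin{equation}\label{eq:key}
\av(\lambda+\Gamma_\n)^{-1}=\I,\qquad
\av(\lambda+\Gamma_\n)^{-1}\Gamma_\n=c\,\I .
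\end{equation}

\subsection{Energy and entropy of one and two replicas}

Let $\Ex$ denote the average over mode shapes. To evaluate $\Ex Z^r$ for
$r=1,2$, stack the replicas into vectors with $p=6r$ components. The matrix
$\Gamma_\n$ now stands for $r$ diagonal copies of itself. Let $\xi$ collect
the first and second moments of the stacked spins over the beads, and let
$\Q$ be their $p\times p$ covariance matrix.

The average of $\exp(-\frac12\sum_ay_a\Gamma_{\n_a}y_a)$ depends on the
spins only through $\Q$. Write it as $e^{Ng_N(\Q)}$ and set
$g=\limsup g_N$. Appendix~\ref{app:modes} shows that the $g_N$ are
equicontinuous and that, for positive-definite $\Q$ and $\tz{A}$,
\begin{equation}\label{eq:g}
2g(\Q)\le\tr\tz{A}\Q-p-\ln\det\Q-\av\ln\det(\tz{A}+\Gamma_\n).
\end{equation}
It also shows that $g_N\to g$, with equality in Eq.~\eqref{eq:g}, whenever
$\av(\tz{A}+\Gamma_\n)^{-1}=\Q$.

By Eq.~\eqref{eq:key}, this condition holds for $\Q=\I$ and
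$\tz{A}=\lambda\I$. The derivative of $\av(\tz{A}+\Gamma_\n)^{-1}$ with
respect to $\tz{A}$ is negative definite, so the condition has an analytic
solution $\tz{A}(\Q)$ near this point. Hence $g$ is analytic near $\I$, and
\begin{gather}
g(\I)=rg_0,\qquad \partial g/\partial\Q\big|_{\I}=-c\,\I/2,\label{eq:g0}\\
2g_0=-\theta-\av\ln\det(\lambda+\Gamma_\n)\big|_{r=1}.\nonumber
\end{gather}

We now bound $g$ for all $\Q>0$. Write $\Q=e^{\tz{B}}$ and choose
$\tz{A}=\lambda\Q^{-1}$ in Eq.~\eqref{eq:g}. This gives
$2g\le-pc-\av h_\n(1)$, where
$h_\n(t)=\ln\det(\lambda+e^{t\tz{B}}\Gamma_\n)$. Expand the determinant in
principal minors in the eigenbasis of $\tz{B}$. Since $\Gamma_\n\ge0$, the
result is a sum of exponentials in $t$ with nonnegative coefficients, and so
$h_\n$ is convex. Thus $h_\n(1)\ge h_\n(0)+h_\n'(0)$. By
Eq.~\eqref{eq:key}, $\av h_\n'(0)=c\tr\tz{B}$. We obtain the energy
inequality
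\begin{equation}\label{eq:energy}
g(\Q)\le rg_0-\frac c2\ln\det\Q .
\end{equation}

The entropy cost of the moments $\xi$ is $I(\xi)$, the least relative
entropy $D(P\|u^{\otimes r})$ among distributions $P$ with these moments.
Appendix~\ref{app:entropy} proves the entropy inequality
\begin{equation}\label{eq:entropy}
I(\xi)\ge-\tfrac14\ln\det\Q .
\end{equation}
The function $I$ vanishes at the moments $\xi_0$ of $u^{\otimes r}$. By
Pinsker's inequality, it is at least a positive constant times
$|\xi-\xi_0|^2$. It is analytic near $\xi_0$ on the space of moments allowed
by $|s|^2=6$, because it is the Legendre transform of an analytic, strictly
convex cumulant generating function.

Define
\begin{equation}
\Phi_r(\xi;\mathbf{E})=g(\Q)-I(\xi)-\sum_{j=1}^rU(m_j,\mathbf{E}).
\end{equation}
The theorems of Cram\'er and Varadhan,\cite{DZ} together with
equicontinuity, give $\limsup N^{-1}\ln\Ex Z^r\le\max_\xi\Phi_r$. The limit
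exists and equals this maximum if the maximizer is close to $\xi_0$, where
$g_N\to g$. Combining Eqs.~\eqref{eq:energy} and \eqref{eq:entropy} with
$U\ge0$ yields
\begin{equation}\label{eq:master}
\Phi_r(\xi;0)\le rg_0-\Big(1-\frac\theta3\Big)I(\xi),
\end{equation}
with equality at $\xi_0$. Therefore $\xi_0$ is the unique global maximizer,
and the Hessian there is negative definite, for every $\theta<3$. The
estimate covers exactly the range in which Eq.~\eqref{eq:main} has a
solution.

\subsection{Free energy under load}

A small strain changes $\Phi_r$ and its derivatives by $O(|\mathbf{E}|)$,
uniformly in $\xi$. The global maximizer thus stays in a small ball around
$\xi_0$ on which $\Phi_r$ is strictly concave. It is the only stationary
point in that ball, and it depends analytically on $\mathbf{E}$.

For $r=2$, take as variables the moments of each replica and their
cross-covariance $\tz{R}$. At $\tz{R}=0$, both $I$ and $g$ are sums of their
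single-replica values. For $g$ this follows by taking $\tz{A}$ block
diagonal. Moreover, $I$ is minimal in $\tz{R}$ at $\tz{R}=0$, by
subadditivity of entropy. The function $g$ is even in $\tz{R}$, since the
sign of one replica's $y_a$ can be reversed. Two uncorrelated copies of the
single-replica maximizer therefore form a stationary point of $\Phi_2$.
Hence
\begin{equation}\label{eq:second}
\max\Phi_2=2\max\Phi_1 .
\end{equation}

By the Paley--Zygmund inequality and Eq.~\eqref{eq:second}, the event
$Z\ge\Ex Z/2$ has probability at least $e^{-o(N)}$. On the other hand,
$N^{-1}\ln Z$ is a Lipschitz function of the orthogonal matrix that
specifies the $\phi_a$. Its Lipschitz constant in the Frobenius norm is at
most $6\max\|\Gamma_\n\|$. We may take the matrix in $SO(N-1)$, because the
sign of a mode is irrelevant. By concentration of measure on this
group,\cite{Meckes} a deviation $t$ from the mean has probability at most
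$2e^{-kNt^2}$, where $k>0$ does not depend on $N$.

These two facts imply $N^{-1}\Ex\ln Z\ge\max\Phi_1-o(1)$. Jensen's
inequality gives the reverse bound. The Borel--Cantelli lemma then shows
that $f_N\to f=-\max\Phi_1/\beta v$ with probability one.

It remains to expand the maximum. Write the second moment of the spins as
$\I+\delta$, where $\tr\delta=0$, so that $\Q=\I+\delta-mm^\top$. The
function $I$ is even in $m$. By Eq.~\eqref{eq:g0},
\begin{equation}
I=\tfrac12|m|^2+\dots,\qquad g=g_0+\tfrac12c|m|^2+\dots,
\end{equation}
where the omitted terms are of order $\delta^2$, $\delta m^2$, and $m^4$.
The optimal $\delta$ is thus $O(m^2)$. Up to terms $O(|\mathbf{E}|^4)$,
\begin{align}
f(\mathbf{E})-f(0)&=\frac1{\beta v}\min_m
\Big[\frac\lambda2|m|^2+U(m,\mathbf{E})\Big]\nonumber\\
&=\tfrac12\mathbf{E}\,(\M_0+\beta v\,\tz{b}^2/\lambda)^{-1}\mathbf{E}.
\end{align}
Since $\beta v\,\tz{b}^2/\lambda=\X$, this is Eq.~\eqref{eq:result}.

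To find the stored energy, multiply $\mathcal{H}$ by a number $t$ close to
1. This replaces $g(\Q)$ by $g(t\Q)$ and $U$ by $tU$, a small perturbation
to which the same argument applies. Because $\ln Z$ is convex in $t$, its
derivative converges too. Hence
$\beta\langle\mathcal{H}\rangle/N\to-\partial_tg(t\I)|_{t=1}=3c=\theta/2$.
This completes the proof.

The result clarifies the meaning of the threshold. Each bead has three
incompatible strain components, and $\theta=3$ corresponds to an energy
$k_BT/2$ in each. By Eqs.~\eqref{eq:bounds} and \eqref{eq:b}, every
semi-axis of the ellipsoid on which $\et_x$ lies diverges as
$(3-\theta)^{-1/2}$. The limiting value found by BL thus bounds the stored
energy, while the amplitude of the built-in stress can be arbitrarily large.

This is explicit for an isotropic bare solid with $\nu=1/5$. There
$\X=2c\M_0/(1-2c)$, and Eq.~\eqref{eq:b} becomes the constraint of the
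original spin model,\cite{BL09} $\beta v\,\et\C_0\et=\theta^{\rm S}$, with
\begin{equation}
\theta^{\rm S}=\frac{\theta(6-\theta)}{3-\theta},\qquad
\frac{\mu}{\mu_0}=\sqrt{1+\Big(\frac{\theta^{\rm S}}6\Big)^2}
-\frac{\theta^{\rm S}}6 .
\end{equation}
BL obtained the second formula within their approximation. For random modes
it is exact at every $\theta^{\rm S}$ in $(0,\infty)$. At large amplitude
the modulus is proportional to temperature and never vanishes.

\subsection{Plane-wave modes}

Now let the modes be plane waves on a periodic lattice, with wave vectors in
pairs $\pm\mathbf{k}$. Interpret $\av$, also in Eq.~\eqref{eq:W}, as the
average over all $N$ wave vectors, with $\W_\n=0$ at $\mathbf{k}=0$. For
small $\theta$, Eq.~\eqref{eq:main} has a power-series solution with
$\X=O(\theta)$, and Eq.~\eqref{eq:key} still holds.

Integrating over $\mathbf{E}$ at fixed stress shows that the exact
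compliance is
\begin{equation}\label{eq:chi}
\M_0+\lambda\X^{1/2}\chi\X^{1/2},\qquad
\chi=\sum_y\langle s_xs_y^\top\rangle,
\end{equation}
where the thermal average omits the term $U$. The spin coupling has an
on-site block $\Gamma_0=\av\Gamma_\n$ and off-site blocks $\tz{V}_{xy}$. They
satisfy
\begin{equation}
\sum_y\tz{V}_{xy}=-\Gamma_0,\quad
\sum_y\tz{V}_{xy}\tz{V}_{yx}=\av\Gamma_\n^2-\Gamma_0^2\equiv\tz{Y}.
\end{equation}
Expanding Eq.~\eqref{eq:key} gives $\Gamma_0=c\,\I+\tz{Y}+O(\theta^3)$.

At second order, the other spins generate the potential
$-\frac12s_x\tz{Y}s_x$. This cancels the nonconstant part of the on-site
term, so $\langle s_xs_x^\top\rangle=\I+O(\theta^3)$. For $y\ne x$,
\begin{equation}
\langle s_xs_y^\top\rangle=-\tz{V}_{xy}
+\sum_{z\ne x,y}\tz{V}_{xz}\tz{V}_{zy}+O(\theta^3).
\end{equation}
Summing over $y$, we find
$\chi=\I+\Gamma_0+\Gamma_0^2-\tz{Y}+O(\theta^3)=\I/\lambda+O(\theta^3)$. By
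Eq.~\eqref{eq:chi}, the exact compliance agrees with Eq.~\eqref{eq:main}
through order $\theta^3$. This is a statement about Taylor coefficients at
each $N$. We do not bound the remainder uniformly in $N$.

\section{Conclusion}
\label{sec:conclusion}

The self-consistent theory of BL extends to bare elasticity of any symmetry.
Its rigidity threshold $\theta=3$ does not depend on the bare constants,
because it counts incompatible strain components. The relaxation of built-in
stress drives every stable solid toward isotropy and toward $\nu=1/5$, at
the rates listed in Eq.~\eqref{eq:exponents}. Near the threshold, the bare
constants survive only through the combination of Reuss averages in
Eq.~\eqref{eq:edge}.

The theory is also the exact solution of an interacting system with spins of
fixed length. In that system the quenched and annealed free energies
coincide for all $\theta<3$, so no glass transition of the spins preempts
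the softening.

Three limitations remain. For plane-wave modes, we have established
exactness only through third order. The other two constraints considered by
BL are covered only at bare Poisson ratio $1/5$, where all three describe
the same family of models. Finally, we have assumed $\C_0>0$, which excludes
the singular limits of a uniform liquid and an infinitely compressible
solid.

\appendix

\section{Properties of the fixed point}
\label{app:fp}

We first prove the strict inequality used in Section~\ref{sec:solution}. Let
$\M'\propto\M_*$, and let $\Delta=\M'-\M\ge0$ be nonzero. Convexity of the
matrix inverse gives
\begin{equation}
\W(\M)-\W(\M')\ge\av\W_\n(\M')\,\Delta\,\W_\n(\M').
\end{equation}
Suppose the right-hand side has a null vector $\et\ne0$. Then
$\bm{\zeta}\W_\n(\M_*)\et=0$ for all $\n$, where $\bm{\zeta}\ne0$ is any
vector in the range of $\Delta$. Regard $\bm{\zeta}$ and $\et$ as $3\times3$
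matrices and put $\pi=|\n|^21-\n\n^\top$. The plane-stress form of Hooke's
law at $\nu=1/5$ turns the condition into
\begin{equation}\label{eq:quartic}
\tr(\bm{\zeta}\pi\et\pi)+\tfrac14\tr(\pi\bm{\zeta})\tr(\pi\et)=0 .
\end{equation}

This homogeneous polynomial identity extends to complex $\n$. On the cone
$\n\cdot\n=0$ it reads $(\n\bm{\zeta}\n)(\n\et\n)=0$. The cone is
irreducible, so one factor vanishes on all of it, and the corresponding
matrix is a multiple of the identity. By symmetry, let this matrix be
$\bm{\zeta}$. Equation~\eqref{eq:quartic} then gives $\tr(\pi\et)=0$ for all
$\n$, so that $\et=(\tr\et)1$ and hence $\et=0$. This contradiction proves
$\W(\M)>\W(\M')$.

To obtain the exponents, write $\M_0=\M_*^{1/2}(\I+\delta_0)\M_*^{1/2}$ and
$(1-2c)\M=\M_*^{1/2}(\I+\delta)\M_*^{1/2}$. Linearizing
Eq.~\eqref{eq:main} gives
\begin{equation}
(1-2c\mathcal{L})\delta=(1-2c)\delta_0,\qquad
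\mathcal{L}\delta=2\av\Pi\,\delta\,\Pi,
\end{equation}
where $\Pi=\M_*^{1/2}\W_\n(\M_*)\M_*^{1/2}$ is an orthogonal projector. This
is Eq.~\eqref{eq:factor}, with $\Lambda$ an eigenvalue of $\mathcal{L}$.

Let $j$ be the unit hydrostatic tensor, and let $k_q$ be the unit deviators
with angular momentum $q=-2,\dots,2$ about $\n$. The range of $\Pi$ is
spanned by $k_{\pm2}$ and $(j+k_0)/\sqrt2$. Thus $\Pi_{jj}=\Pi_{j0}=1/2$,
and the diagonal entries on the $k_q$ are $w_q=1,0,\frac12,0,1$.

The 21 components of $\delta$ form two multiplets with $\ell=0$, two with
$\ell=2$, and one with $\ell=4$. For $\ell=0$, we have $\mathcal{L}\I=\I$
and $\mathcal{L}\tz{J}=\tz{J}/2+\tz{K}/10$, so $\Lambda=1$ or $2/5$. For the
other multiplets, Schur's lemma gives
\begin{equation}
\mathcal{L}_{\alpha\alpha'}=\frac2{2\ell+1}\sum_q
\langle\alpha\ell q|\Pi\otimes\Pi|\alpha'\ell q\rangle ,
\end{equation}
where $\alpha$ and $\alpha'$ label multiplets with the same $\ell$.

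For $\ell=4$, the squared Clebsch--Gordan coefficients of the pairs $(2,2)$,
$(2,-2)$, $(2,0)$, and $(0,0)$ are $1$, $1/70$, $3/14$, and $18/35$.
Weighting each pair by $w_qw_{q'}$ yields
\begin{equation}
\Lambda=\frac29\Big(2+\frac1{35}+\frac37+\frac9{70}\Big)=\frac{181}{315}.
\end{equation}
For $\ell=2$, one multiplet is $(j\otimes k_q+k_q\otimes j)/\sqrt2$ and the
other is built from two deviators. The coefficients of the pairs $(2,0)$,
$(2,-2)$, and $(0,0)$ are $\sqrt{2/7}$, $\sqrt{2/7}$, and $-\sqrt{2/7}$.
They give
\begin{equation}
\mathcal{L}=\frac25\begin{pmatrix}3/2&3/(2\sqrt7)\\
3/(2\sqrt7)&17/14\end{pmatrix},
\end{equation}
with eigenvalues $(19\pm\sqrt{67})/35$. As a check, the 21 eigenvalues sum
to 12, which is twice the dimension of the symmetric square of the range of
$\Pi$.

\section{Average over the mode shapes}
\label{app:modes}

The average is a tensorial version of a finite-rank spherical
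integral,\cite{GM} which we evaluate directly. For fixed spins, the matrix
$Y$ with rows $y_a$ obeys $Y^\top Y=N\Q$, and its distribution is invariant
under rotations of the mode index. Hence it is distributed as
$\sqrt N\,O\,\Q^{1/2}$, where $O$ is a uniformly random $(N-1)\times p$
matrix with orthonormal columns. The $\Gamma_\n$ are bounded, so $g_N$ is
Lipschitz in $\Q^{1/2}$ on bounded sets, uniformly in $N$. This is the
required equicontinuity.

Now let the $y_a$ instead be independent centered Gaussian vectors with
covariance $\Q>0$. Put $\hat\Q=Y^\top Y/N$. Conditioned on $\hat\Q$, the
matrix $Y$ has the distribution just described. Let $\Omega$ be the event
$\|\hat\Q-\Q\|<\epsilon$, whose probability tends to 1. By equicontinuity,
the average of the Boltzmann factor restricted to $\Omega$ is
$\exp N[g_N(\Q)+O(\epsilon)+o(1)]$.

Changing to independent Gaussians with covariances
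$(\tz{A}+\Gamma_{\n_a})^{-1}$, we can write the same average exactly as
\begin{equation}
\prod_a\det[\Q(\tz{A}+\Gamma_{\n_a})]^{-1/2}\;
\tilde\Ex\Big[1_\Omega\,e^{\frac N2\tr(\tz{A}-\Q^{-1})\hat\Q}\Big],
\end{equation}
where $\tilde\Ex$ refers to the new distribution. On $\Omega$, the exponent
is $\frac N2[\tr\tz{A}\Q-p+O(\epsilon)]$. Bounding the new probability of
$\Omega$ by 1 and letting $\epsilon\to0$ gives Eq.~\eqref{eq:g}. If
$\av(\tz{A}+\Gamma_\n)^{-1}=\Q$, that probability tends to 1 by the law of
large numbers. In this case $g_N$ converges and the bound is an equality.

\section{The entropy inequality}
\label{app:entropy}

Let $P$ be a distribution on the sphere $|s|^2=6$ in six dimensions, with
mean $m$ and covariance $\Q$. We show that
\begin{equation}\label{eq:one}
D\equiv D(P\|u)\ge-\tfrac14\ln\det\Q .
\end{equation}
If $\Q$ is singular, then $D=\infty$. Otherwise, let
$0<q_1\le\dots\le q_6$ be its eigenvalues. They satisfy
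$\sum_iq_i=6-|m|^2$. In both cases below, we use the fact that a Gaussian
maximizes entropy at fixed covariance.

\emph{Case $q_1\ge1/10$.} Multiply $s$ by an independent $t>0$ such that
$6t^2$ is chi-squared with six degrees of freedom. This leaves $D$ unchanged
and turns $u$ into the standard Gaussian. The vector $ts$ has mean square
length 6 and covariance $\Q+(1-\gamma)mm^\top$, where
$\gamma=\langle t\rangle^2=75\pi/256>0.92$. Therefore
\begin{equation}\label{eq:radial}
D\ge-\tfrac12\ln\det\Q-\tfrac12\ln\big(1+0.08\,|m|^2/q_1\big).
\end{equation}
Applying $q_i\le e^{q_i-1}$ for $i\ge2$ gives
$\det\Q\le q_1e^{1-q_1}e^{-|m|^2}$. Since
$q_1e^{1-q_1}\le\min(1,eq_1)$, we obtain
\begin{equation}
(\det\Q)^{-1/2}\ge1+\frac{|m|^2}{2\sqrt{eq_1}}
\ge1+0.08\,\frac{|m|^2}{q_1}.
\end{equation}
The last step holds because $q_1\ge1/10>4e(0.08)^2$. Substituting into
Eq.~\eqref{eq:radial} proves Eq.~\eqref{eq:one}.

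\emph{Case $q_1<1/10$.} Project $s$ onto the eigenvectors of
$q_1,\dots,q_4$. The projection of $u$ is uniform on a four-dimensional ball
of volume $18\pi^2$. Relative entropy does not increase under projection, so
\begin{equation}
D\ge\ln(18\pi^2)-\frac12\sum_{i=1}^4\ln(2\pi eq_i).
\end{equation}
Using $q_5q_6\ge q_3q_4$, we find
\begin{equation}
D+\tfrac14\ln\det\Q\ge\ln\frac9{2e^2}-\tfrac14\ln(q_1q_2).
\end{equation}
The first term on the right exceeds $-0.50$. The second exceeds $0.53$,
because $q_2\le6/5$ and so $q_1q_2<0.12$. This proves Eq.~\eqref{eq:one} in
the remaining case.

For two replicas $s$ and $s'$, let $\Q_1$ and $\Q_2$ be their covariances
and $\tz{R}$ their cross-covariance. The chain rule splits the relative
entropy into that of $s'$ and the mean relative entropy of $s$ given $s'$.
Apply Eq.~\eqref{eq:one} to both. The mean conditional covariance of $s$ is
at most the residual covariance of linear regression,
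$\Q_1-\tz{R}\Q_2^{-1}\tz{R}^\top$. Since $\ln\det$ is concave and
increasing,
\begin{equation}
D\ge-\tfrac14\ln\big[\det\Q_2\,
\det(\Q_1-\tz{R}\Q_2^{-1}\tz{R}^\top)\big].
\end{equation}
The product in brackets is the determinant of the full $12\times12$
covariance matrix. This proves Eq.~\eqref{eq:entropy} for $r=2$.

\end{document}
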